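\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}
\title[Entire downward solitons]{Convexity and asymptotics of entire downward solitons to the $\sigma_k$ curvature flows in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every entire admissible downward soliton to the scalar curvature flow in Minkowski space, and more generally to a $\sigma_k$ curvature flow, is convex and splits off its flat directions. The problem with prescribed values at infinity is uniquely solvable for all continuous data. We determine all the asymptotic cones of the solitons, and for $k=n$ we classify the solitons completely.
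\end{abstract}
\maketitle

\noindent{\it Keywords: entire soliton, Minkowski space, scalar curvature, convexity.}\\
{\it 2020 Mathematics Subject Classification:} 35J60, 53C50, 53E10.

\section{Introduction}
Let $\R^{n,1},$ $n\geq2,$ denote $\R^{n+1}$ equipped with the form $dx_1^2+\cdots+dx_n^2-dx_{n+1}^2.$ If $u:\R^n\to\R$ satisfies $|Du|<1,$ the principal curvatures $\lambda_1\geq\cdots\geq\lambda_n$ of its graph are the eigenvalues of
$$\nu\ G(Du)\,D^2u\,G(Du),\qquad\mbox{where}\quad\nu=\frac1{\sqrt{1-|Du|^2}},\quad G(p)=(I-p\otimes p)^{-\frac12}.$$
We fix $1\leq k\leq n$ and write $\Hc_j[u]=\sigma_j(\lambda_1,\ldots,\lambda_n)/\binom nj.$ A function $u$ of class $C^2$ is \emph{admissible} if $|Du|<1$ and $\Hc_1[u],\ldots,\Hc_k[u]>0.$ Given a constant $C>1,$ the translates $u(x)-t$ solve the flow $-\nu\dot u+\Hc_k[u]^{1/k}=C$ exactly when
\begin{equation}\label{eq}
\Hc_k[u]^{\frac1k}=C-\frac1{\sqrt{1-|Du|^2}}.
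\end{equation}
By a \emph{soliton} we always mean an admissible solution of (\ref{eq}) defined on the whole space. The scalar curvature flow is the case $k=2.$ We set
$$\tC=\sqrt{1-1/C^2},\qquad\gamma=\frac1{C^2}\left(\frac{n-k}n\right)^{\frac1k},$$
and denote by $\Sp$ and $S_{\tC}$ the spheres of $\R^n$ of center $0$ and radii $1$ and $\tC.$ Solitons are smooth, by elliptic regularity, and satisfy $|Du|<\tC.$ We say that $u$ is strictly convex if $D^2u>0.$

A soliton \emph{has the values $f:\Sp\to\R$ at infinity} if
\begin{equation}\label{asym}
u(x)=\tC|x|-\gamma\log|x|+f(x/|x|)+o(1)\qquad\mbox{as }|x|\to\infty.
\end{equation}
For $f$ of class $C^2$ such a soliton was constructed by Spruck and Xiao \cite{SX} when $k=1$ and by Bayard \cite{Ba} when $k=2<n.$ Ren, Wang and Xiao \cite[Theorem 6 of the arXiv version]{RWX} then proved the following, for every $k$:
\begin{quote}
$(*)$ \emph{If $f\in C^2(\Sp),$ there is a unique strictly convex solution of (\ref{eq}) on $\R^n$ which satisfies (\ref{asym}). Its principal curvatures are bounded.}
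\end{quote}
These results say nothing about a soliton whose behavior at infinity is not prescribed. For $k=1,$ all solitons are convex and satisfy a splitting theorem \cite{SX}. Bayard \cite[Remark 1.6]{Ba} asked whether the same is true for the scalar curvature flow. Our first result answers this for every $k,$ with no assumption on the curvature or on the asymptotics.

\begin{thm}\label{thm convex}
Every soliton $u$ is convex, and $D^2u$ has constant rank $m\geq k.$ After a rotation of $\R^n=\R^m\times\R^{n-m},$
\begin{equation}\label{split}
u(x',x'')=\lambda^2\kappa\ \overline u\left(\frac{x'}{\lambda\kappa}\right)+b\cdot x'',\qquad\lambda=\sqrt{1-|b|^2},\quad\kappa^k=\binom mk\Big/\binom nk,
\end{equation}
where $|b|<\tC$ and $\overline u$ is a strictly convex soliton on $\R^m$ for the constant $\lambda C.$
\end{thm}

Next we remove the regularity assumption on the data.

\begin{thm}\label{thm cont}
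For every continuous $f:\Sp\to\R$ there is a unique soliton with the values $f$ at infinity. It is strictly convex. If $k<n,$ then as $|x|\to\infty$
\begin{equation}\label{decay}
|x|\ \Hc_k[u]^{\frac1k}\longrightarrow\sqrt{C^2-1}\left(\frac{n-k}n\right)^{\frac1k}\qquad\mbox{and}\qquad\lambda_1=O\left(\frac1{|x|}\right).
\end{equation}
In particular $\Hc_1[u]/\Hc_k[u]^{1/k}$ is bounded on $\R^n$ if $k<n.$
\end{thm}

By Theorem \ref{thm convex} each soliton has a blow-down $V_u(x)=\lim_{r\to\infty}u(rx)/r.$ For a closed set $E\subset S_{\tC}$ let $V_E(x)=\max_{p\in E}p\cdot x.$ Spruck and Xiao \cite{SX} showed for $k=1$ that $V_u$ is of this form, and left open which cones $V_E$ occur.

\begin{thm}\label{thm cone}
The blow-downs of the solitons are exactly the functions $V_E,$ where $E\subset S_{\tC}$ is closed and its affine hull has dimension at least $k.$ If $V_u=V_E,$ then $Du(\R^n)$ is the relative interior of the convex hull of $E.$
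\end{thm}

For $k=n$ we obtain all the solitons. This includes the scalar curvature flow in $\R^{2,1},$ which is not considered in \cite{Ba}.

\begin{thm}\label{thm gauss}
Let $k=n.$ The formula $f_u(\omega)=\lim_{r\to\infty}(u(r\omega)-\tC r)$ defines a bijection from the set of all solitons onto the set of upper semicontinuous functions $f:\Sp\to[-\infty,\infty)$ such that $\{f>-\infty\}$ is contained in no affine hyperplane.
\end{thm}

\begin{rem}\label{rem}
1. The hypothesis of Theorem \ref{thm cont} is optimal: (\ref{asym}) exhibits $f$ as a uniform limit of continuous functions. The last statement of that theorem answers the pinching question of \cite[Remark 1.1]{Ba}.
\\2. For $k=1$ all solitons have bounded curvature \cite{SX}. This is false for every $k\geq2,$ see Proposition \ref{prop unbounded}. So the proof of convexity in \cite{SX}, which begins with a curvature bound, cannot be carried over.
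\\3. For $k<n$ the radial limits of $u-\tC|x|+\gamma\log|x|$ do not determine a general soliton. Indeed, Proposition \ref{prop barriers} gives solitons at bounded distance from $V_E$ with $E$ finite, and for these the limits only take the values $\pm\infty.$ We do not obtain a parametrization of all the solitons with a given blow-down when $k<n.$
\end{rem}

We now indicate related work and the origin of our tools. The models for Theorems \ref{thm convex} and \ref{thm cone} are the results of Treibergs \cite{T} and Choi and Treibergs \cite{CT} on constant mean curvature; see \cite{WX} for constant $\sigma_k$ curvature with prescribed Gauss image. Convexity for constant $\sigma_{n-1}$ curvature is proved in \cite{RWX2} under a curvature bound. Theorem \ref{thm gauss} is an analogue of the classification of surfaces of constant curvature in $\R^{2,1}$ by Bonsante, Seppi and Smillie \cite{BSS}. Upward solitons are constructed in \cite{QWW}.

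To prove convexity we use the concavity function of Korevaar \cite{Ko}, with a doubling of variables and a concave penalization in the manner of Ishii and Lions \cite{IL}. The matrix inequality behind such arguments is classical for positive matrices \cite{ALL}. The main point here is that it holds for $\sigma_k$ on the whole admissible cone, in a form which tolerates the errors due to noncompactness (Proposition \ref{prop block}). The exponential barriers follow an idea of Monneau, Roquejoffre and Roussier-Michon \cite{MRR} for Euclidean forced mean curvature flow. The interior $C^2$ estimate is of Pogorelov type and rests on a concavity inequality of the kind introduced by Guan, Ren and Wang \cite{GRW}. Statement $(*)$ is the only existence result that we borrow.

Section \ref{sec barriers} contains the barriers, Section \ref{sec convex} the proof of Theorem \ref{thm convex} and Section \ref{sec est} the a priori estimates. Theorems \ref{thm cont}, \ref{thm cone} and \ref{thm gauss} are proved in Sections \ref{sec cont}, \ref{sec cone} and \ref{sec gauss}. Two algebraic inequalities are established in an appendix.

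\section{Barriers and comparison principle}\label{sec barriers}
Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\ldots,\sigma_k>0,$ and let $F=(\sigma_k/\binom nk)^{1/k}.$ Recall \cite{CNS} that $F$ is elliptic and concave on $\Gamma_k.$ The closure $\overline\Gamma_k$ is a convex cone containing the nonnegative matrices, on which $F(A+B)\geq F(A)+F(B).$ Equation (\ref{eq}) reads
\begin{equation}\label{eq2}
F\big(G(Du)\,D^2u\,G(Du)\big)=\chi(Du),\qquad\chi(p)=C\sqrt{1-|p|^2}-1,
\end{equation}
and $\chi$ is concave. We write $A[\xi]=A\xi\cdot\xi$ and $\langle x\rangle=\sqrt{1+|x|^2}.$ Unless otherwise stated, $c$ is a positive constant depending only on $n,k,C,$ which may change from line to line.

An \emph{upper barrier} is a smooth convex function $v:\R^n\to\R$ with $|Dv|<1$ and $\Hc_k[v]^{1/k}\leq C-(1-|Dv|^2)^{-1/2}.$

\begin{lem}\label{lem comp}
If $u$ is a soliton, $v$ an upper barrier and $B$ a ball, then $\max_{\overline B}(u-v)=\max_{\partial B}(u-v).$
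\end{lem}
\begin{proof}
Let $v_\lambda=\lambda v(\cdot/\lambda)$ with $\lambda>1.$ At an interior maximum of $u-v_\lambda$ the gradients agree, and $0<C-\nu=\Hc_k[u]^{1/k}\leq\Hc_k[v_\lambda]^{1/k}\leq(C-\nu)/\lambda,$ which is absurd. Now let $\lambda\to1.$
\end{proof}

\begin{lem}\label{lem exp}
Let $\beta=1/(2C^3).$ For every nonzero finite measure $\mu$ on $S_{\tC},$ the function $v(x)=\beta^{-1}\log\int e^{\beta p\cdot x}d\mu(p)$ is an upper barrier.
\end{lem}
\begin{proof}
$Dv(x)$ and $\beta^{-1}D^2v(x)$ are the mean and the covariance of a probability measure on $S_{\tC}.$ Hence $v$ is convex, $|Dv|\leq\tC$ and $\Delta v=\beta(\tC^2-|Dv|^2).$ With $\nu$ computed for $v,$ Maclaurin's inequality gives
$$\Hc_k[v]^{\frac1k}\leq\Hc_1[v]\leq C^3\Delta v=\tfrac12\left(\nu^{-2}-C^{-2}\right)\leq C-\nu.\qedhere$$
\end{proof}

Let $\Psi(x)$ be the mean value of $e^{\beta p\cdot x}$ over $p\in S_{\tC}.$ It is a radial function and, by Laplace's method,
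\begin{equation}\label{laplace}
\Psi(x)\ |x|^{\frac{n-1}2}e^{-\beta\tC|x|}\quad\mbox{has a finite positive limit as }|x|\to\infty.
\end{equation}

\begin{lem}\label{lem log}
Let $u$ be a soliton. For all $x\in\R^n$ and $R>0$ there is $x'$ with
\begin{equation}\label{ray}
|x'-x|=R,\qquad u(x')\geq u(x)+\tC R-c\log(2+R).
\end{equation}
Moreover, for $y,z\in\R^n,$ $t\in[0,1]$ and $s=1-t,$
\begin{equation}\label{logbound}
Z(y,z,t):=u(sy+tz)-su(y)-tu(z)\leq c\log(2+|z-y|).
\end{equation}
\end{lem}
\begin{proof}
Comparing $u$ with $\beta^{-1}\log\Psi(\cdot-x)$ on $B_R(x)$ gives (\ref{ray}). Apply it with $x=sy+tz$ and $R=|z-y|^2.$ Since $s|x'-y|^2+t|x'-z|^2=R^2+stR$ and $u$ is $\tC$-Lipschitz,
$$su(y)+tu(z)\geq u(x')-\tC\sqrt{R^2+stR}\geq u(x)-c\log(2+R)-1.\qedhere$$
\end{proof}

\section{Convexity of the solitons: proof of Theorem \ref{thm convex}}\label{sec convex}
\subsection{The test function}
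Assume that a soliton $u$ is not convex, so that $Z$ is positive somewhere. Let $\alpha\in(0,1)$ be a small constant, to be fixed in terms of $n,k,C$ only. Keeping the notation $s=1-t,$ we set
$$\Theta(t,d)=a\,(1+\sqrt{st})\,\langle d\rangle^\alpha,$$
where $a>0$ is so small that $Z(y,z,t)>\Theta(t,z-y)^{1/2}$ at some point. For $\varepsilon>0$ consider, with $w=sy+tz,$
$$\Phi(x,y,z,t)=u(x)-su(y)-tu(z)-\sqrt{|x-w|^2+\Theta(t,z-y)}-\varepsilon\langle x\rangle.$$
Its supremum is positive for small $\varepsilon.$ Since $\tC<1,$ there is $c_1>0$ such that
$$\Phi\leq Z(y,z,t)-c_1|x-w|-c_1\sqrt a\,\langle z-y\rangle^{\alpha/2}-\varepsilon\langle x\rangle.$$
By (\ref{logbound}), $\Phi$ therefore reaches a positive maximum. At the maximum point, $|x-w|$ and $|z-y|$ are bounded independently of $\varepsilon.$ Also $Z>0$ there, so $0<t<1$ and $y\neq z.$ At this point we set
$$L=|z-y|,\quad e=\frac{z-y}L,\quad R=\sqrt{|x-w|^2+\Theta},\quad\theta=\frac\Theta R,\quad K=\frac\theta{L^2(st)^{3/2}}.$$
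Then $\theta\leq R,$ $R\geq\sqrt a,$ and
\begin{equation}\label{K0}
K\geq K_0>0\quad\mbox{with $K_0$ independent of }\varepsilon.
\end{equation}
Since $\sqrt X\leq R/2+X/(2R),$ with equality for $X=R^2,$ the function
$$u(x)-su(y)-tu(z)-\frac{|x-w|^2+\Theta(t,z-y)}{2R}-\varepsilon\langle x\rangle,$$
in which $R$ is now a constant, has a maximum at the same point. With $D$ denoting derivatives in $d,$ a direct computation gives
\begin{equation}\label{Theta}
\Theta_{tt}\leq-\frac\Theta{6(st)^{3/2}},\quad|D\Theta|\leq\frac{\alpha\Theta}L,\quad|D\Theta_t|\leq\frac{\alpha\Theta}{2L\sqrt{st}},\quad D^2\Theta\leq\frac{\alpha\Theta}{L^2}I.
\end{equation}

\subsection{The maximum principle}
Let $p_0=Du(x),$ $p_1=Du(y),$ $p_2=Du(z)$ and $q=(x-w)/R.$ The first order conditions in $x,y,z$ give
$$|p_0-q|\leq\varepsilon,\qquad s(p_1-q)=-t(p_2-q)=\frac{D\Theta}{2R}.$$
Hence
\begin{equation}\label{first}
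q=sp_1+tp_2,\qquad s|p_1-q|=t|p_2-q|\leq\frac{\alpha\theta}{2L}.
\end{equation}
The second order condition in the direction $(\xi,\eta,\zeta,\tau/L)$ is
\begin{equation}\label{second}
D^2u(x)[\xi]\leq sD^2u(y)[\eta]+tD^2u(z)[\zeta]+\frac{|\xi-s\eta-t\zeta-\tau e|^2}R+\varepsilon|\xi|^2+\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal R={}&\frac{2\tau}L\big((p_2-q)\cdot\zeta-(p_1-q)\cdot\eta\big)\\
&+\frac1{2R}\Big(\Theta_{tt}\frac{\tau^2}{L^2}+\frac{2\tau}LD\Theta_t\cdot(\zeta-\eta)+D^2\Theta[\zeta-\eta]\Big).
\end{align*}
Put $G_i=G(p_i).$ Given $\hat\eta,\hat\zeta\in\R^n$ and $\tau\in\R,$ we choose
$$\eta=G_1\hat\eta,\qquad\zeta=G_2\hat\zeta,\qquad\xi=G_0(s\hat\eta+t\hat\zeta)+\tau e,$$
and set $N^2=s|\hat\eta|^2+t|\hat\zeta|^2.$ On $\{|p|\leq\tC\}$ the map $G$ is bounded and Lipschitz, with constants depending only on $C$ and $n.$ Thus $|\eta|,|\zeta|\leq cN/\sqrt{st}$ and $|\xi|\leq c(N+|\tau|).$ By (\ref{Theta}) and (\ref{first}),
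$$\mathcal R\leq-\frac K{12}\tau^2+c\,\alpha K(\tau^2+N^2).$$
Moreover, by (\ref{first}),
$$|\xi-s\eta-t\zeta-\tau e|=|s(G_0-G_1)\hat\eta+t(G_0-G_2)\hat\zeta|\leq c\Big(\frac{\alpha\theta}{L\sqrt{st}}+\varepsilon\Big)N.$$
Since $\theta\leq R,$ the corresponding term of (\ref{second}) is at most $c(\alpha K+\varepsilon^2/\sqrt a)N^2.$

Let $A_0=G_0D^2u(x)G_0,$ $A_1=G_1D^2u(y)G_1$ and $A_2=G_2D^2u(z)G_2.$ These matrices belong to $\Gamma_k.$ The vector $\hat e=G_0^{-1}e$ has length at most $1.$ We have shown that, for all $\hat\eta,\hat\zeta,\tau,$
$$A_0[s\hat\eta+t\hat\zeta+\tau\hat e]+\Big(\frac K{12}-\delta\Big)\tau^2\leq s(A_1+\delta I)[\hat\eta]+t(A_2+\delta I)[\hat\zeta],$$
where $\delta=c(\alpha K+\varepsilon+\varepsilon^2/\sqrt a).$ We fix $\alpha$ so that, with this constant, $c\alpha\leq1/(300nk).$ By (\ref{K0}) we then have $\delta\leq K/(144nk)$ for small $\varepsilon.$ Proposition \ref{prop block} applies, with $K/24$ in place of $K.$ Together with (\ref{eq2}), the concavity of $\chi$ and (\ref{first}), it gives
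$$\chi(p_0)+\frac{K_0}{48nk}\leq s\chi(p_1)+t\chi(p_2)\leq\chi(q)\leq\chi(p_0)+c\varepsilon.$$
This is impossible for small $\varepsilon.$ Therefore $u$ is convex.

\subsection{The splitting}
We use the constant rank theorem of Bian and Guan \cite[Theorem 1.1]{BG}: if a smooth convex function solves a smooth equation $\mathcal F(D^2u,Du)=0$ on a domain, the equation is elliptic at $u,$ and $A\mapsto\mathcal F(A^{-1},p)$ is convex on positive matrices for each $p,$ then $D^2u$ has constant rank. It applies to
$$\mathcal F(A,p)=\sigma_k(G(p)AG(p))-\binom nk\chi(p)^k,$$
because $\sigma_k(X^{-1})$ is the power $-k$ of the concave function $(\sigma_n/\sigma_{n-k})^{1/k}(X).$ The rank $m$ is at least $k$ since $\Hc_k[u]>0.$

The set $\{Du=Du(0)\}$ is then a submanifold of dimension $n-m$ without boundary. It is also closed and convex, being the set where $u-Du(0)\cdot x$ is minimal. Hence it is a linear subspace, which we take to be $\{x'=0\}.$ As $u$ is convex and is affine on this subspace, $u(x',x'')=u(x',0)+b\cdot x''.$ Define $\overline u$ by (\ref{split}). It is strictly convex, and $\nu=\overline\nu/\lambda.$ The nonzero principal curvatures of $u$ are those of $\overline u$ divided by $\lambda\kappa.$ So $u$ solves (\ref{eq}) if and only if $\overline u$ solves it on $\R^m$ with the constant $\lambda C.$ This proves Theorem \ref{thm convex}.

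In particular, solitons are upper barriers. By Lemma \ref{lem comp}, two solitons satisfy
\begin{equation}\label{comp}
\sup_{\R^n}(u_1-u_2)=\limsup_{|x|\to\infty}(u_1-u_2).
\end{equation}

\section{The a priori estimates}\label{sec est}
\subsection{The interior $C^2$ estimate}
\begin{prop}\label{prop C2}
Let $u$ be a soliton and $\ell$ an affine function of gradient $p_0,$ with $|p_0|\leq\tC,$ such that $\Sigma=\{u<\ell\}$ is bounded. Assume that on $\Sigma$
$$\ell-u\leq h,\qquad0<\mu_-\leq C-\nu\leq\mu_+,\qquad Du\cdot(Du-p_0)\leq\mu_+.$$
Then, with $N=n(k+1+C)$ and $b=2N^2,$
$$(\ell-u)^b\,\lambda_1\leq c\,(1+h)^b\,(\mu_+/\mu_-)^N\mu_+\qquad\mbox{on }\Sigma.$$
\end{prop}
\begin{proof}
We compute on the graph of $u,$ with second fundamental form $h_{ij},$ in an orthonormal frame which is principal at the point considered. We regard $F=C-\nu$ as a function on the graph and write $F_i=\partial F/\partial\lambda_i.$ Set
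$$\Lc=F^{ij}\nabla_i\nabla_j+\langle\nabla u,\nabla\,\cdot\,\rangle,\qquad\|\nabla\varphi\|^2=\sum_iF_i(\nabla_i\varphi)^2.$$
The Gauss and Codazzi equations give
$$\nabla_i\nabla_j\nu=h_{ij;l}\nabla_lu+\nu h_{il}h_{lj},\qquad h_{11;ii}=h_{ii;11}+\lambda_1\lambda_i^2-\lambda_1^2\lambda_i.$$
Differentiating $F=C-\nu$ once and twice, we get $\Lc F=-\nu\sum F_i\lambda_i^2$ and
\begin{equation}\label{simons}
\Lc h_{11}=-F^{ij,rs}h_{ij;1}h_{rs;1}+\lambda_1\sum F_i\lambda_i^2-C\lambda_1^2.
\end{equation}
Since all $\lambda_i\geq0,$ the largest of the numbers $\lambda_iF_i$ is $\lambda_1F_1,$ so $\lambda_1F_1\geq F/n.$ Therefore
\begin{equation}\label{LF}
-\Lc\log F\geq\frac{\lambda_1}n+\|\nabla\log F\|^2.
\end{equation}
The function $\eta=\ell-u$ is the restriction of an affine function of $\R^{n,1}.$ Hence
\begin{equation}\label{Leta}
-\Lc\eta=F\nu(1-p_0\cdot Du)+\nu^2Du\cdot(Du-p_0)\leq3C^2\mu_+.
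\end{equation}

Let $W$ be the maximum of $\eta^b\lambda_1F^{-N}$ on $\Sigma,$ reached at $x_0.$ It is enough to prove that $\eta^b\lambda_1\leq c(1+h)^b\mu_+$ at $x_0.$ We may thus suppose that $\lambda_1\geq\Lambda F$ there, with $\Lambda$ as in Proposition \ref{prop conc}. The smooth function $\varphi=WF^N\eta^{-b}$ touches $\lambda_1$ from above at $x_0.$ Let $j$ be the multiplicity of $\lambda_1$ at $x_0.$ By \cite[Lemma 5]{BCD}, applied to $-h_{il},$ we have at $x_0$
$$h_{rs;i}=\delta_{rs}\nabla_i\varphi\quad(r,s\leq j),\qquad\nabla_i\nabla_i\varphi\geq h_{11;ii}+2\sum_{p>j}\frac{h_{1p;i}^2}{\lambda_1-\lambda_p}.$$
Put $\xi_p=h_{pp;1}.$ By the Codazzi equations, $\xi_p=\nabla_p\varphi=0$ for $1<p\leq j.$ The usual formula for the second derivatives of $F$ gives
$$-F^{il,rs}h_{il;1}h_{rs;1}\geq-F''[\xi]+2\sum_{p>j}\frac{F_p-F_1}{\lambda_1-\lambda_p}(\nabla_p\varphi)^2,$$
where $F''$ is the Hessian of $F$ in the variables $\lambda_i.$ We insert this in (\ref{simons}) and keep the terms $i=1$ and $i=p$ of $\sum_iF_ih_{1p;i}^2.$ Since $\lambda_p\geq0,$ we obtain
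$$\Lc\varphi\geq-F''[\xi]+\frac2{\lambda_1}\sum_{p>1}F_p\left(\xi_p^2+(\nabla_p\varphi)^2\right)-C\lambda_1^2.$$
Now $\xi_1=\nabla_1\varphi$ and $\sum F_p\xi_p=\nabla_1F.$ Proposition \ref{prop conc} and $\lambda_1F_1\geq F/n$ yield
\begin{equation}\label{jacobi}
\Lc\log\varphi\geq\frac1{8k}\|\nabla\log\varphi\|^2-n(k+1)\|\nabla\log F\|^2-C\lambda_1.
\end{equation}
The function $\log\varphi-N\log F+b\log\eta$ is constant, so
$$b\|\nabla\log\eta\|^2\leq\frac2b\|\nabla\log\varphi\|^2+\frac{2N^2}b\|\nabla\log F\|^2\leq\frac1{8k}\|\nabla\log\varphi\|^2+\|\nabla\log F\|^2.$$
Applying $\Lc$ to this constant function and using (\ref{LF}) and (\ref{jacobi}), we find $0\geq\lambda_1+b\Lc\eta/\eta.$ By (\ref{Leta}), $\eta\lambda_1\leq3C^2b\mu_+$ at $x_0,$ which concludes the proof.
\end{proof}

\subsection{The interior gradient estimate and compactness}
\begin{prop}\label{prop compact}
Let $u$ be a locally uniform limit of solitons $u_j.$ If $u(x)-q\cdot x\to+\infty$ as $|x|\to\infty$ for some $q\in\R^n,$ then $u$ is a strictly convex soliton.
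\end{prop}
\begin{proof}
We first show that $C-\nu[u_j]$ is bounded away from $0$ on compact sets. Otherwise, along a subsequence, $x_j\to x_0$ and $p_j=Du_j(x_j)\to p\in S_{\tC}.$ By convexity, $u-q\cdot x$ grows at least linearly. So there are $\rho>0$ and $R>|x_0|$ such that, for large $j,$
$$u_j(x)-u_j(x_j)>q'\cdot(x-x_j)\qquad\mbox{whenever }|x|=R\mbox{ and }q'\in B_\rho(q).$$
The non-strict inequality holds for $q'=p_j.$ Hence the strict one holds for all $q'\in(1-s)p_j+sB_\rho(q),$ $0<s<1,$ and these points belong to $Du_j(B_R).$ Consequently each point of
$$\mathcal C=\bigcup_{0<s<1}\big((1-s)p+sB_\rho(q)\big)$$
belongs to $Du_j(B_R)$ for large $j.$ By Maclaurin's inequality,
$$\det D^2u_j\leq\Hc_n[u_j]\leq(C-\nu[u_j])^n\leq c(\tC-|Du_j|)^n.$$
The area formula and Fatou's lemma then give
$$\int_{\mathcal C}\frac{dq'}{|q'-p|^n}\leq\liminf_j\int_{Du_j(B_R)}\frac{dq'}{(\tC-|q'|)^n}\leq c|B_R|.$$
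But $\mathcal C$ contains a truncated open cone of vertex $p,$ so the first integral diverges. This proves the claim.

For each $h,$ the convex sets $\{u_j<q\cdot x+h\}$ lie in a fixed ball for large $j,$ and $|q|\leq\tC.$ Proposition \ref{prop C2} thus bounds $D^2u_j$ on compact sets, and there the shape operators stay in a compact subset of $\Gamma_k.$ By the Evans--Krylov and Schauder estimates \cite{GT} the convergence is smooth and $u$ is a soliton. It is affine on no line, so it is strictly convex by Theorem \ref{thm convex}.
\end{proof}

\section{Solitons with continuous values at infinity: proof of Theorem \ref{thm cont}}\label{sec cont}
\subsection{Existence and uniqueness}
Let $f_j\in C^2(\Sp)$ converge uniformly to $f,$ and let $u_j$ be the solitons given by $(*).$ By (\ref{comp}), $\sup|u_i-u_j|\leq\sup|f_i-f_j|.$ So $u_j$ converges uniformly on $\R^n$ to a function $u$ satisfying (\ref{asym}). By Proposition \ref{prop compact}, with $q=0,$ $u$ is a strictly convex soliton. Uniqueness follows from (\ref{comp}).

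We denote by $\psi$ the soliton with $f=0.$ By uniqueness it is radial, and we also write $\psi(r)$ for its profile. By convexity, $\psi'(r)\to\tC.$ The translate $\psi(\cdot+b)$ has the values $\omega\mapsto\tC\,b\cdot\omega$ at infinity.

\subsection{The decay of the curvature}
Assume that $k<n,$ so that $\gamma>0.$ It suffices to prove (\ref{decay}) along an arbitrary sequence $x_j=r_j\omega_j$ with $r_j\to\infty$ and $\omega_j\in\Sp.$ In orthonormal coordinates for which $\omega_j=e_n,$ set
$$U_j(z',z_n)=u(\sqrt{r_j}\,z',r_jz_n)-\tC r_jz_n+\gamma\log r_j-f(\omega_j).$$
By (\ref{asym}) and the uniform continuity of $f,$ these convex functions converge locally uniformly on $\{z_n>0\}$ to
$$U(z)=\frac{\tC|z'|^2}{2z_n}-\gamma\log z_n.$$
By convexity their gradients also converge locally uniformly. At the point corresponding to $z$ we have $Du=(r_j^{-1/2}D'U_j,\ \tC+r_j^{-1}\partial_nU_j),$ so that
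$$r_j(\tC^2-|Du|^2)\longrightarrow-|D'U|^2-2\tC\partial_nU=\frac{2\tC\gamma}{z_n}.$$
As $\tC^2-|Du|^2=\nu^{-2}-C^{-2},$ we get $r_j(C-\nu)\to C^3\tC\gamma/z_n$ locally uniformly. At $z=(0,1)$ this is the first part of (\ref{decay}).

The set $\{U<1-\gamma(z_n-1)\}$ is relatively compact in $\{z_n>0\}.$ By convexity, the sets $\{U_j<1-\gamma(z_n-1)\}$ therefore stay in a compact part of this half-space. In the original variables they are the sets $\{u<\ell_j\},$ for affine functions $\ell_j$ of gradient $p_0=(\tC-\gamma/r_j)e_n.$ On them $\ell_j-u$ is bounded, $C-\nu$ is comparable to $1/r_j,$ and $Du\cdot(Du-p_0)=O(1/r_j).$ Since $(\ell_j-u)(x_j)\to1,$ Proposition \ref{prop C2} gives $\lambda_1(x_j)=O(1/r_j).$ This completes the proof of Theorem \ref{thm cont}.

\section{Solitons with prescribed blow-down: proof of Theorem \ref{thm cone}}\label{sec cone}
\subsection{The necessary condition}
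Let $u$ be a soliton. Its blow-down $V_u$ is the support function of the convex set $\mathcal K=\overline{Du(\R^n)}.$ Apply (\ref{ray}) at the point $rx$ with $R=r$ and let $r\to\infty.$ This gives a unit vector $e$ with $V_u(x+e)\geq V_u(x)+\tC.$ As $V_u$ is $\tC$-Lipschitz, it is affine with slope $\tC$ on $[x,x+e].$

Wherever $V_u$ is differentiable we thus have $DV_u(x)\in E:=\mathcal K\cap S_{\tC},$ and $V_u(x)=DV_u(x)\cdot x.$ Hence $V_u=V_E$ and $\mathcal K$ is the convex hull of $E.$ By Theorem \ref{thm convex}, $\mathcal K$ has dimension $m\geq k$ and $Du(\R^n)$ is relatively open in its affine hull. Since the gradient image of a convex function contains the relative interior of its closure, $Du(\R^n)$ is the relative interior of $\mathcal K.$

\subsection{The construction of the solitons}
\begin{prop}\label{prop barriers}
Let $(p_i)$ be a finite or countable family in $S_{\tC}$ whose affine hull is $\R^n,$ and let $a_i\geq0$ satisfy $\sum e^{-\beta a_i}<\infty.$ There is a strictly convex soliton $u$ such that
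\begin{equation}\label{sandwich}
\sup_i\,(p_i\cdot x-a_i)\leq u(x)\leq\frac1\beta\log\sum_ie^{\beta(p_i\cdot x-a_i)}+c.
\end{equation}
\end{prop}
\begin{proof}
Write $p_i=\tC\omega_i.$ For $R\geq1$ let $u_R$ be the soliton whose values at infinity are given by the Lipschitz function
$$f_R(\omega')=\sup_i\,(\tC R\,\omega_i\cdot\omega'-a_i)-\psi(R).$$
By (\ref{comp}) and the convexity of $\psi,$
\begin{equation}\label{lower}
u_R(x)\geq\psi(x+R\omega_i)-\psi(R)-a_i\geq\psi'(R)\,\omega_i\cdot x-a_i.
\end{equation}

For the upper bound, fix $\omega\in\Sp$ and set
$$M(\omega)=\sup_i\Big(\frac{\tC R}2(\omega_i\cdot\omega-1)-a_i\Big).$$
The inequality $|\omega_i-\omega|^2\leq2|\omega_i-\omega'|^2+2|\omega-\omega'|^2$ reads
$$\omega_i\cdot\omega'-1\leq\tfrac12(\omega_i\cdot\omega-1)+1-\omega\cdot\omega'.$$
Thus $f_R(\omega')\leq-\tC R\,\omega\cdot\omega'+2\tC R-\psi(R)+M(\omega)$ for all $\omega'.$ We compare $u_R$ with $\psi(\cdot-R\omega)$ and evaluate at $2R\omega,$ which gives
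\begin{equation}\label{upper}
u_R(2R\omega)\leq2\tC R+M(\omega).
\end{equation}
By Lemma \ref{lem exp},
$$v_R(x)=\frac1\beta\log\sum_ie^{-\beta a_i}\frac{\Psi(x+R\omega_i/2)}{\Psi(R\omega_i/2)}$$
is an upper barrier. For $x=2R\omega,$ the number $|x+R\omega_i/2|$ is at most $5R/2$ and at least $2R+R\,\omega_i\cdot\omega/2.$ So (\ref{laplace}) gives $v_R(2R\omega)\geq2\tC R+M(\omega)-c.$ By (\ref{upper}) and Lemma \ref{lem comp}, $u_R\leq v_R+c$ on $B_{2R}.$

The quotients in $v_R$ are bounded by $e^{\beta\tC|x|},$ and by (\ref{laplace}) they tend to $e^{\beta p_i\cdot x}$ as $R\to\infty.$ The functions $u_R$ are $\tC$-Lipschitz and, by (\ref{lower}), locally bounded. A subsequence therefore converges locally uniformly to a function $u$ satisfying (\ref{sandwich}). Proposition \ref{prop compact} applies, with $q$ the center of a nondegenerate simplex having its vertices among the $p_i.$
\end{proof}

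Now let $E\subset S_{\tC}$ be closed, with affine hull of dimension $m\geq k.$ If $m=n,$ we take $(p_i)$ dense in $E$ and $a_i=i.$ Then (\ref{sandwich}) gives $V_u=V_E.$

If $m<n,$ then after a rotation $E=\lambda\overline E\times\{b\},$ where $|b|<\tC$ and $\lambda=\sqrt{1-|b|^2}.$ The set $\overline E$ affinely spans $\R^m$ and lies on the sphere of radius $\sqrt{1-(\lambda C)^{-2}}.$ By (\ref{split}) it suffices to find a soliton $\overline u$ on $\R^m,$ for the constant $\lambda C,$ with blow-down $V_{\overline E}.$ For $m\geq2$ this is the previous case. For $m=k=1$ we solve
$$y'=(1-y^2)^{3/2}\big(\lambda C-(1-y^2)^{-1/2}\big),\qquad y(0)=0,$$
and take $\overline u'=y,$ which increases from one point of $\overline E$ to the other. Theorem \ref{thm cone} is proved.

\subsection{Solitons of unbounded curvature}
\begin{prop}\label{prop unbounded}
Let $k\geq2,$ and let $E\subset S_{\tC}$ be finite with affine hull $\R^n.$ Every soliton with blow-down $V_E$ has unbounded principal curvatures.
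\end{prop}
\begin{proof}
Let $q$ be the midpoint of an edge of the polytope $\mathcal K=\operatorname{conv}E,$ and choose $x_j$ with $Du(x_j)\to q.$ Suppose that $D^2u$ is bounded. As $|q|<\tC,$ the Evans--Krylov estimate shows that a subsequence of $u(\cdot+x_j)-u(x_j)$ converges smoothly near $0$ to an admissible function $v.$ We have $Dv\in\mathcal K$ and $Dv(0)=q.$ For each $e$ in the normal cone of $\mathcal K$ at $q,$ the function $e\cdot Dv$ is maximal at $0,$ so $D^2v(0)e=0.$ This cone has dimension $n-1.$ Hence $D^2v(0)$ has rank at most $1<k,$ a contradiction.
\end{proof}

\section{The Gauss curvature flow: proof of Theorem \ref{thm gauss}}\label{sec gauss}
Here $k=n$ and $\gamma=0,$ and all solitons are strictly convex. Let $u^*(p)=\sup_x(p\cdot x-u(x)).$ Since $u$ is $\tC$-Lipschitz, $u(r\omega)-\tC r$ is nonincreasing in $r,$ and $u(r\omega)-\tC r\leq u(x)-\tC\omega\cdot x+o(1)$ for each $x.$ Therefore $f_u$ exists, and
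\begin{equation}\label{fu}
f_u(\omega)=\inf_x\,(u(x)-\tC\omega\cdot x)=-u^*(\tC\omega).
\end{equation}
In particular $f_u$ is upper semicontinuous.

\subsection{Existence}
Given $f$ as in the theorem, let $f_j$ be continuous functions decreasing to $f,$ and let $u_j$ be the solitons of Theorem \ref{thm cont}. By (\ref{comp}) and (\ref{fu}), the sequence $u_j$ is nonincreasing and bounded below by $\sup_\omega(\tC\omega\cdot x+f(\omega)).$ By Proposition \ref{prop compact} its limit $u$ is a soliton. Exchanging the infima in (\ref{fu}), we get $f_u=\inf_jf_j=f.$

\subsection{Uniqueness}
Let $u$ be a soliton and $f=f_u.$ Let $\mathcal A$ be the set of affine functions $\ell$ with $\ell(\tC\omega)\leq-f(\omega)$ on $\Sp,$ and let $\Phi=\sup\mathcal A$ on $\{|p|\leq\tC\}.$ By (\ref{fu}), $u^*\leq\Phi.$ If $\ell(p)=b\cdot p+b_0$ belongs to $\mathcal A,$ then Dini's theorem and (\ref{comp}) give $u\leq\psi(\cdot-b)-b_0,$ that is $u^*\geq\psi^*+\ell.$ Thus
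\begin{equation}\label{env}
\Phi+\psi^*\leq u^*\leq\Phi.
\end{equation}
The function $\psi^*$ is continuous on $\{|p|\leq\tC\}$ and vanishes on $S_{\tC}.$ So $\Omega=Du(\R^n)$ is the interior of $\{\Phi<\infty\},$ and depends only on $f.$ If $\{f>-\infty\}$ were contained in a hyperplane, $\Phi$ would be infinite off a hyperplane. This is excluded since $\Omega\neq\emptyset.$

We claim that $\Phi-u^*\to0$ uniformly at $\partial\Omega.$ The argument is that of Alexandrov's maximum principle. Suppose that $p\in\Omega$ and $\ell(p)-u^*(p)>2h>0$ for some $\ell\in\mathcal A,$ of gradient $b.$ Set
$$P=\{x:\ x\cdot(q-p)<h\mbox{ for all }q\in\Omega\}.$$
For $x\in P,$ the point $q=Du(b+x)$ maximizes $(b+x)\cdot q-u^*(q),$ so $\ell(q)-u^*(q)>h.$ By (\ref{env}), $\psi^*(q)<-h,$ which keeps $q$ away from $S_{\tC}.$ Equation (\ref{eq}) then gives $\det D^2u\geq c_h>0$ on $b+P,$ with $c_h$ independent of $p$ and $\ell.$ As $Du$ is injective, $c_h|P|\leq|\Omega|.$ On the other hand, if $d$ is the distance from $p$ to $\partial\Omega,$ the convex set $P$ contains $B_{h/2}(0)$ and a point of norm $h/(2d).$ So $|P|\geq h^n/(cd).$ Hence $d$ is bounded below in terms of $h,$ which is the claim.

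Let now $u_1,u_2$ be solitons with $f_{u_1}=f_{u_2}.$ Then $u_1^*-u_2^*\to0$ at $\partial\Omega.$ If this difference had a positive maximum at $p\in\Omega,$ then $u_2-u_1$ would reach the same maximum at $Du_1^*(p)=Du_2^*(p).$ By the strong maximum principle $u_2-u_1$ would be a positive constant. This is impossible, since $f_{u_1}=f_{u_2}$ is finite somewhere. By symmetry $u_1=u_2,$ and Theorem \ref{thm gauss} follows.

\appendix
\section{Auxiliary results on the elementary symmetric functions}
\begin{prop}\label{prop block}
Let $A_0,A_1,A_2\in\Gamma_k,$ let $s,t>0$ with $s+t=1,$ and let $|e|\leq1,$ $K>0,$ $0\leq\delta\leq K/(6nk).$ Assume that, for all $\eta,\zeta\in\R^n$ and $\tau\in\R,$
\begin{equation}\label{hyp}
A_0[s\eta+t\zeta+\tau e]+K\tau^2\leq s(A_1+\delta I)[\eta]+t(A_2+\delta I)[\zeta].
\end{equation}
Then
$$sF(A_1)+tF(A_2)\geq F(A_0)+\frac K{2nk}.$$
\end{prop}
\begin{proof}
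Taking $\eta=\zeta=0$ gives $A_0[e]\leq-K.$ Set
$$A=A_0+T,\qquad T=\frac{A_0e\otimes A_0e}{|A_0[e]|}.$$
Then $A\in\Gamma_k,$ $Ae=0$ and $A[\xi]=\max_\tau A_0[\xi+\tau e].$ By G\r{a}rding's theory (see \cite{CNS}), the roots $\rho=\rho_1\leq\cdots\leq\rho_k$ of $r\mapsto\sigma_k(A-rI)$ are real and positive, and $A-\rho I\in\overline\Gamma_k.$ Moreover
$$F(A)=(\rho_1\cdots\rho_k)^{\frac1k}\geq\rho,\qquad\frac1\rho\leq\sum_j\frac1{\rho_j}=(n-k+1)\frac{\sigma_{k-1}(A)}{\sigma_k(A)}.$$

\emph{Comparison of $A$ with $A_0.$} The matrix $\sigma_k^{ij}(A)$ is positive definite, and since $Ae=0$ it has the eigenvector $e$ with eigenvalue $\sigma_{k-1}(A).$ The matrix $T$ is nonnegative, has rank one, and $T[e/|e|]\geq K.$ Therefore
$$0<\sigma_k(A_0)=\sigma_k(A)-\sigma_k^{ij}(A)T_{ij}\leq\sigma_k(A)-K\sigma_{k-1}(A)\leq\Big(1-\frac K{n\rho}\Big)\sigma_k(A).$$
So $K<n\rho,$ and
\begin{equation}\label{gain}
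F(A_0)\leq\Big(1-\frac K{nk\rho}\Big)F(A).
\end{equation}
Put $\mu=\delta/\rho.$ Then $\mu<1/6$ and $\mu A-\delta I\in\overline\Gamma_k.$

\emph{Comparison of $A$ with $A_1$ and $A_2.$} Let $P=A_1+\delta I-sA$ and $Q=A_2+\delta I-tA.$ By (\ref{hyp}), $A[s\eta+t\zeta]\leq s(A_1+\delta I)[\eta]+t(A_2+\delta I)[\zeta].$ Equivalently,
$$\begin{pmatrix}sP&stA\\stA&tQ\end{pmatrix}\geq0.$$
It is classical that a nonnegative block matrix of this form satisfies $(\det(stA)_J)^2\leq\det(sP)_J\det(tQ)_J$ for the principal minors with any index set $J.$ Summing over $|J|=k$ with the Cauchy--Schwarz inequality, we get $F(stA)^2\leq F(sP)F(tQ).$ Hence
$$sF(P)+tF(Q)\geq2stF(A).$$
We may assume that $s\leq t.$ From $A_2=(t-\mu)A+(\mu A-\delta I)+Q$ and superadditivity,
$$F(A_2)\geq(t-\mu)F(A)+F(Q).$$
If $\mu\leq s,$ we have in the same way $F(A_1)\geq(s-\mu)F(A)+F(P),$ and so
$$sF(A_1)+tF(A_2)\geq(s^2+t^2+2st-\mu)F(A)=(1-\mu)F(A).$$
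If $\mu>s,$ then already $tF(A_2)\geq t(t-\mu)F(A)\geq(1-3\mu)F(A).$ In both cases (\ref{gain}) gives
$$sF(A_1)+tF(A_2)-F(A_0)\geq\Big(\frac K{nk}-3\delta\Big)\frac{F(A)}\rho\geq\frac K{2nk}.\qedhere$$
\end{proof}

\begin{prop}\label{prop conc}
There is $\Lambda=\Lambda(n,k)$ with the following property. If $\lambda_1\geq\cdots\geq\lambda_n\geq0$ and $\lambda_1\geq\Lambda F(\lambda)>0,$ then for all $\xi\in\R^n$
$$-F''[\xi]+\frac2{\lambda_1}\sum_{p>1}F_p\xi_p^2+\frac{k+1}F\Big(\sum_pF_p\xi_p\Big)^2\geq\Big(1+\frac1{8k}\Big)\frac{F_1\xi_1^2}{\lambda_1}.$$
\end{prop}
\begin{proof}
For $k=1$ the hypothesis is void if $\Lambda>n,$ so let $k\geq2.$ Set $S=\log\sigma_k,$ and let primes denote derivatives in the direction $\xi.$ After multiplication by $k/F,$ the inequality to be proved is
\begin{equation}\label{goal}
-S''+S'^2+\frac2{\lambda_1}\sum_{p>1}S_p\xi_p^2\geq\Big(1+\frac1{8k}\Big)\frac{S_1\xi_1^2}{\lambda_1}.
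\end{equation}
Let $a$ and $b$ be the functions $\sigma_{k-1}$ and $\sigma_k$ of $(\lambda_2,\ldots,\lambda_n),$ and let $q=b/a.$ Then $\sigma_k=a(\lambda_1+q),$ and $S'=X+Y$ with $X=a'/a$ and $Y=(\xi_1+q')/(\lambda_1+q).$ The functions $a^{1/(k-1)}$ and $q$ are concave, so $-S''\geq X^2/k+Y^2.$ Since $Y^2\leq2X^2+2S'^2,$
\begin{equation}\label{Y}
-S''+S'^2\geq\Big(1+\frac1{2k}\Big)Y^2.
\end{equation}
Each monomial of $b$ or of $b_p=\partial b/\partial\lambda_p$ contains a factor $\lambda_j$ with $j\geq k.$ Thus $q\leq n\lambda_k$ and $b_p\leq n\lambda_ka_p.$ Also $0\leq q_p\leq b_p/a\leq1$ and $\lambda_1a_p\leq\sigma_kS_p.$ Hence $T=q'/(\lambda_1+q)$ satisfies
$$T^2\leq\frac n{\lambda_1}\sum_{p>1}\frac{b_p}{\sigma_k}\xi_p^2\leq\frac{n^2\lambda_k}{\lambda_1^2}\sum_{p>1}S_p\xi_p^2.$$
Finally $S_1=1/(\lambda_1+q),$ so that
$$\frac{S_1\xi_1^2}{\lambda_1}=\Big(1+\frac q{\lambda_1}\Big)(Y-T)^2\leq\Big(1+\frac{n\lambda_k}{\lambda_1}\Big)\Big(\Big(1+\frac1{8k}\Big)Y^2+(1+8k)T^2\Big).$$
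As $\lambda_k^k\leq\sigma_k,$ the ratio $\lambda_k/\lambda_1$ is as small as we wish when $\Lambda$ is large. Then (\ref{goal}) follows from (\ref{Y}) and the last two estimates.
\end{proof}

\begin{thebibliography}{RWX2}
\bibitem[ALL]{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.
\bibitem[Ba]{Ba} P. Bayard, \emph{Entire downward solitons to the scalar curvature flow in Minkowski space}, arXiv:2002.07685.
\bibitem[BG]{BG} B. Bian, P. Guan, \emph{A microscopic convexity principle for nonlinear partial differential equations}, Invent. Math. 177 (2009), 307--335.
\bibitem[BSS]{BSS} F. Bonsante, A. Seppi, P. Smillie, \emph{Entire surfaces of constant curvature in Minkowski 3-space}, Math. Ann. 374 (2019), 1261--1309.
\bibitem[BCD]{BCD} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.
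\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations III}, Acta Math. 155 (1985), 261--301.
\bibitem[CT]{CT} H. I. Choi, A. Treibergs, \emph{Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space}, J. Differential Geom. 32 (1990), 775--817.
\bibitem[GT]{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[GRW]{GRW} P. Guan, C. Ren, Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.
\bibitem[IL]{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
\bibitem[Ko]{Ko} N. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.
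\bibitem[MRR]{MRR} R. Monneau, J.-M. Roquejoffre, V. Roussier-Michon, \emph{Travelling graphs for the forced mean curvature motion in an arbitrary space dimension}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 217--248.
\bibitem[QWW]{QWW} C. Qu, Z. Wang, W. Wo, \emph{Translating solutions and the entire Hessian curvature flow in Minkowski space}, arXiv:2409.07301.
\bibitem[RWX]{RWX} C. Ren, Z. Wang, L. Xiao, \emph{The prescribed curvature problem for entire hypersurfaces in Minkowski space}, Anal. PDE 17 (2024), 1--40; arXiv:2007.04493.
\bibitem[RWX2]{RWX2} C. Ren, Z. Wang, L. Xiao, \emph{Entire spacelike hypersurfaces with constant $\sigma_{n-1}$ curvature in Minkowski space}, arXiv:2005.06109.
\bibitem[SX]{SX} J. Spruck, L. Xiao, \emph{Entire downward translating solitons to the mean curvature flow in Minkowski space}, Proc. Amer. Math. Soc. 144 (2016), 3517--3526; arXiv:1505.01581.
\bibitem[T]{T} A. Treibergs, \emph{Entire spacelike hypersurfaces of constant mean curvature in Minkowski space}, Invent. Math. 66 (1982), 39--56.
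\bibitem[WX]{WX} Z. Wang, L. Xiao, \emph{Entire spacelike hypersurfaces with constant $\sigma_k$ curvature in Minkowski space}, arXiv:2007.01495.
\end{thebibliography}
\end{document}
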